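\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Mean field propagation of Wigner measures with a singular pair
potential: a short proof by moments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ammari and Nier proved that the Wigner measures of general many-boson
states follow the Hartree flow for a class of singular potentials which
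contains the Coulomb potential of either sign. We give a short proof of
their theorem under the same assumptions. It uses neither the Liouville
equation nor measure transportation. A single commutator shows that
states of bounded energy have their Wigner measures in a ball of $H^1$.
On that ball, the moments are identified by iterating Duhamel's formula.
\end{abstract}

\section{Introduction}

A large system of weakly coupled bosons is governed, to leading order, by
the Hartree equation. For coherent or factorized initial states this has
been established with Hepp's method \cite{Hep,GiVe}, with the BBGKY
hierarchy \cite{Spo,BGM,ErYa}, with Dyson expansions \cite{FKS}, and by
counting excited particles \cite{KnPi}. For arbitrary initial states, the
natural limiting object is the Wigner measure introduced by Ammari and
Nier \cite{AN1}. They proved that it is transported by the Hartree flow,
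first for bounded interactions \cite{AN2} and then for singular ones
\cite{AN3}.

The proof in \cite{AN3} extends the Wick calculus to unbounded kernels,
extracts a subsequence common to all times, and derives a Liouville
equation for the limiting measures. This equation is solved with an
infinite dimensional version of the superposition principle of
\cite{AGS}, which represents a solution by a measure on the space of
paths. Ammari and Liard \cite{AmLi} later removed the Wasserstein
distances from the last step. Liard \cite{Lia} and Rouffort \cite{Rou}
streamlined the method and reached more singular interactions, for states
with a fixed number of particles. All these arguments rest on the
superposition principle. The proof below needs none of the steps just
listed. Apart from textbook analysis, it takes from the literature only
the existence of Wigner measures, which the statement presupposes.

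\bigskip
Let us fix the setting. Put $\Lambda=(1-\Delta)^{1/2}$ and
$\Z_s=H^s(\R^d;\mathbb C)$, with the norm $|z|_s=\|\Lambda^sz\|_{L^2}$.
The $L^2$ scalar product $\la\cdot,\cdot\ra$ is antilinear on the left.
The measurable potential $V$ is subject to the assumptions of \cite{AN3}:
\begin{align}
&V(-x)=V(x)\in\R, \tag{A1}\label{A1}\\
&\kappa:=\|V\Lambda^{-1}\|_{\mathcal L(\Z_0)}<\infty, \tag{A2}\label{A2}\\
&\Lambda^{-1}V\Lambda^{-1}\ \text{is compact on }\Z_0. \tag{A3}\label{A3}
\end{align}
They hold for $V(x)=\pm|x|^{-1}$ when $d=3$. For
$\e\in(0,\bar\e)$, three operators are defined on the Fock space
$\Hc=\bigoplus_{n\ge0}L^2_s(\R^{dn})$ by their action on the
$n$-particle sector:
\[
\N=\e n,\qquad H^0=-\e\sum_{j=1}^n\Delta_{x_j},\qquad
H=H^0+\e^2\sum_{1\le i<j\le n}V(x_i-x_j).
\]
The dependence of operators on $\e$ is usually left implicit. For
$f\in\Z_0$, the annihilation operator is given on that sector by
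\[
(a(f)\Psi)(x_2,\dots,x_n)=\sqrt{\e n}\int\overline{f(x)}\,
\Psi(x,x_2,\dots,x_n)\,dx ,
\]
and its adjoint $a^*(f)$ satisfies $[a(f),a^*(f')]=\e\la f,f'\ra$. The
field and Weyl operators are
\[
\phi(f)=\tfrac12\big(a(f)+a^*(f)\big),\qquad W(f)=e^{i\sqrt2\,\phi(f)}.
\]
A normal state is a nonnegative operator on $\Hc$ of trace one. A Borel
probability measure $\mu$ on $\Z_0$ is a \emph{Wigner measure} of a
family $(\varrho_\e)$ of normal states if, along some sequence $\e\to0$,
\begin{equation}\label{eq.wigner}
\Tr[\varrho_\e W(\xi)]\longrightarrow
\int e^{i\sqrt2\re\la\xi,z\ra}\,d\mu(z)\qquad\text{for all }\xi\in\Z_0 .
\end{equation}
The quantum evolution is
$\varrho_\e(t)=e^{-itH/\e}\varrho_\e e^{itH/\e}$. The classical evolution
is the flow $\Phi_t$, on $\Z_1$, of the Hartree equation
\begin{equation}\label{eq.hartree}
i\partial_tz=-\Delta z+g(z),\qquad g(z)=(V*|z|^2)\,z .
\end{equation}
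Both are constructed in Section~\ref{se.dyn}.

\begin{thm}[Ammari--Nier {\cite[Theorem 1.1]{AN3}}]\label{th.main}
Assume \eqref{A1}--\eqref{A3}. Suppose that the normal states
$(\varrho_\e)_{\e\in(0,\bar\e)}$ have exactly one Wigner measure $\mu_0$,
and that for some $\delta>0$
\begin{equation}\label{eq.hyp}
C_\delta:=\sup_\e\Tr[\varrho_\e(\N+H^0)^\delta]<\infty .
\end{equation}
Then $\mu_0$ is a Borel probability measure on $\Z_1$. For every
$t\in\R$, the family $(\varrho_\e(t))$ has exactly one Wigner measure,
namely the Borel probability measure $(\Phi_t)_*\mu_0$ on $\Z_1$.
\end{thm}

The idea is the following. In spite of the singularity of $V$, the
commutator $[H,a(f)]$ is of order $\e$ in \emph{operator norm} when $f$
is smooth and $\N$ is bounded. A polynomial in the fields therefore
hardly changes the energy. This confines the Wigner measures of states of
bounded energy to a ball of $\Z_1$. The nonlinearity $g$ is a bounded
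cubic map from $\Z_1$ to itself. Hence the error on moments of degree $k$
is at most $Ck$ times the time integral of the error on moments of degree
$k+2$, and on a ball this inequality can be iterated.

Several ingredients have a history. Iterating Duhamel's formula on a
hierarchy goes back to Spohn \cite{Spo} and Bardos, Golse and Mauser
\cite{BGM}. The work closest to our argument is that of Erd\H os and Yau
\cite{ErYa}. They iterated in Sobolev trace norms for the Coulomb
potential and factorized data, with a priori bounds obtained from high
powers of a regularized Hamiltonian. Spectral cutoffs of the initial
energy appear in \cite{ESY}, and the passage from moment bounds to
support in an $H^1$ ball appears in \cite{CHPS}. The convergence of
polynomial observables is a special case of results in \cite{AN1}. The
conserved operator $L$ below, the finite rank approximation of the cubic
term and the final truncation are adapted from \cite{AN2,AN3}; we prove
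what we need of them. What makes the present proof short is
Lemma~\ref{le.comm}, which replaces the estimates on high powers of the
Hamiltonian, together with the choice of iterating on measures tested
against multilinear forms, after the limit $\e\to0$.

\bigskip\noindent\textbf{Outline:}
Section~\ref{se.dyn} sets up the two dynamics and computes the
commutator. Theorem~\ref{th.main} is proved in Section~\ref{se.mf}, first
for states of bounded energy and then in general. Section~\ref{se.compl}
comments on the scope of the method.

\section{The quantum and classical dynamics}\label{se.dyn}

Write $V_x=V(\cdot-x)$. Since $\Lambda$ commutes with translations,
\eqref{A2} gives
\begin{equation}\label{eq.hardy}
|V_xu|_0\le\kappa|u|_1\qquad(x\in\R^d,\ u\in\Z_1).
\end{equation}

\subsection{The Hamiltonian and its energy cutoffs}

Let $\Lambda_j$ denote $\Lambda$ acting on the variable $x_j$. By
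\eqref{eq.hardy}, $\|V(x_1-x_2)\Psi\|\le\kappa\|\Lambda_1\Psi\|$. The
Kato--Rellich theorem shows that $H$ is self-adjoint on
$L^2_s\cap H^2(\R^{dn})$ in each sector, and we take the direct sum of
these operators. Let $\D$ be the algebraic direct sum of their domains.

Set $S=\N+H^0$. For $\Psi\in\D$ with $n$ particles, symmetry gives
$\|S^{1/2}\Psi\|^2=\e n\|\Lambda_1\Psi\|^2$, and so
\[
|\la\Psi,(H-H^0)\Psi\ra|
\le\frac\kappa2(\e n)^{3/2}\|\Psi\|\,\|S^{1/2}\Psi\|
\le\frac12\|S^{1/2}\Psi\|^2+\frac{\kappa^2}8(\e n)^3\|\Psi\|^2 .
\]
The self-adjoint operator $L=1+\N+H+\kappa^2\N^3$ commutes with $H$ and
$\N$, and as quadratic forms
\begin{equation}\label{eq.L}
1+\tfrac12S\ \le\ L\ \le\ 1+2S+2\kappa^2\N^3 .
\end{equation}
For $R\ge1$, let $\Pi_R=\mathbf 1(L\le R)$. On the range of $\Pi_R$ we
have $\N\le2R$, and $H$ is bounded. In particular this range is contained
in $\D$.

\subsection{Commutators with the fields}

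For an $\e$-dependent operator $T$ defined on $\D$, the notation
$T=O(\e^j)$ will mean two things. First, $T$ changes the number of
particles by at most a fixed integer. Second, for each $r$, the norm of
$T\,\mathbf 1(\N\le r)$ is at most $C_r\e^j$. Such an operator extends to
all vectors with finitely many particles, its adjoint is also $O(\e^j)$,
and the exponents add in products. For instance $a(f)$ and $a^*(f)$ are
$O(1)$.

A \emph{polynomial} is a complex linear combination $X$ of words
$\phi(f_1)\cdots\phi(f_k)$, with $k\ge0$ and with $f_j$ in the Schwartz
space $\Sc$. The coefficients and the $f_j$ do not depend on $\e$. The
\emph{symbol} $\sigma_X(z)$ is obtained by replacing each $\phi(f)$ in
this expression with $\re\la f,z\ra$. Thus $a(f)=\phi(f)+i\phi(if)$ is a
polynomial with symbol $\la f,z\ra$. Polynomials are $O(1)$ and preserve
$\D$.

For $f\in\Sc$, define $B(f)$ on the $n$-particle sector by
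\[
(B(f)\Psi)(x_2,\dots,x_n)=\sqrt{\e n}\;\e\sum_{j=2}^n
\int\overline{f(x)}\,V(x-x_j)\,\Psi(x,x_2,\dots,x_n)\,dx .
\]
The Cauchy--Schwarz inequality in $x$ and \eqref{eq.hardy} give
\begin{equation}\label{eq.B}
\|B(f)\Psi\|\le\kappa|f|_1\,\|\N^{3/2}\Psi\| .
\end{equation}
So $B(f)=O(1)$: the test function absorbs the singularity of $V$.

\begin{lem}\label{le.comm}
For $f\in\Sc$, the identity
\begin{equation}\label{eq.comm}
[a(f),H]=\e\,a(-\Delta f)+\e\,B(f)
\end{equation}
holds on $\D$. For every polynomial $X$ and every $R\ge1$, there is a
constant $C$ independent of $\e$ such that
\begin{equation}\label{eq.key}
\|S^{1/2}X\Pi_R\|\le2R\,\|X\Pi_R\|+C\e .
\end{equation}
\end{lem}

\begin{proof}
On the $n$-particle sector, $H$ is the $(n-1)$-particle Hamiltonian in
the variables $x_2,\dots,x_n$, plus
$-\e\Delta_{x_1}+\e^2\sum_{j\ge2}V(x_1-x_j)$. Integrating against
$\sqrt{\e n}\,\overline{f(x_1)}$ gives \eqref{eq.comm}. Together with
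\eqref{eq.B} and $a(f)\N=(\N+\e)a(f)$, this yields $[L,a(f)]=O(\e)$.
Taking adjoints and using Leibniz's rule, we get $[L,X]=O(\e)$. Finally,
\eqref{eq.L} implies $\|S^{1/2}\Psi\|\le2\|L\Psi\|$ on $\D$, and
\[
LX\Pi_R=(X\Pi_R)(L\Pi_R)+[L,X]\Pi_R,\qquad\|L\Pi_R\|\le R .\qedhere
\]
\end{proof}

\subsection{The Hartree flow}

The next result is standard. The nonlinearity $g$ is the restriction to
the diagonal of the real-trilinear map
$g(z_1,z_2,z_3)=(V*(\bar z_1z_2))\,z_3$.

\begin{prop}\label{pr.flow}
For $z_1,z_2,z_3\in\Z_1$,
\begin{equation}\label{eq.tri}
|g(z_1,z_2,z_3)|_1\le3\kappa\,|z_1|_1|z_2|_1|z_3|_1 .
\end{equation}
For each $z\in\Z_1$, equation \eqref{eq.hartree} has a unique solution
$z_t=\Phi_tz$ in $C(\R;\Z_1)\cap C^1(\R;\Z_{-1})$ with $z_0=z$. The flow
is continuous on $\R\times\Z_1$, and $\sup_t|\Phi_tz|_1$ is bounded on
bounded subsets of $\Z_1$.
\end{prop}

\begin{proof}
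The function $w=V*(\bar z_1z_2)$ is given by
$w(x)=\la z_1,V_xz_2\ra$. By \eqref{eq.hardy},
\[
\|w\|_\infty\le\kappa\min\big(|z_1|_0|z_2|_1,\ |z_1|_1|z_2|_0\big).
\]
We have $\nabla w=V*(\nabla\bar z_1\,z_2)+V*(\bar z_1\nabla z_2)$, first
for Schwartz functions and then by density. Hence
$\|\nabla w\|_\infty\le2\kappa|z_1|_1|z_2|_1$, and \eqref{eq.tri} follows.

In terms of $u_t=e^{-it\Delta}z_t$, equation \eqref{eq.hartree} reads
\begin{equation}\label{eq.ode}
\dot u_t=-ie^{-it\Delta}g(e^{it\Delta}u_t).
\end{equation}
This is an ordinary differential equation in $\Z_1$. Its vector field is
continuous, and Lipschitz on bounded sets uniformly in $t$. Picard's
theorem gives local existence, uniqueness and continuous dependence.

It remains to bound $|z_t|_1$. From \eqref{eq.ode}, $|z_t|_0$ is constant
and $\frac d{dt}\|\nabla z_t\|^2=-2\im\la\Delta z_t,g(z_t)\ra$. The
potential energy $U(z)=\frac12\la z,g(z)\ra$ has the differential
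$2\re\la g(z),\cdot\,\ra$, where $g:\Z_1\to\Z_1$ is continuous. Since
$z_t$ is continuous in $\Z_1$ and $C^1$ in $\Z_{-1}$, it follows that
\[
\tfrac d{dt}U(z_t)=2\re\la g(z_t),\dot z_t\ra
=2\im\la\Delta z_t,g(z_t)\ra .
\]
So $|z_t|_1^2+U(z_t)$ is constant. As
$|U(z)|\le\frac\kappa2|z|_0^3|z|_1$, this gives the uniform bound, and
with it global existence.
\end{proof}

\section{The mean field limit}\label{se.mf}

In this section $\e$ may range over any subset of $(0,\bar\e)$ which
accumulates at $0$, so that every statement applies to subsequences.

\subsection{Wigner measures}

The only result that we quote about Wigner measures is the following.

\begin{thm}[{\cite[Theorem 6.2]{AN1}}]\label{th.exist}
Let $(\varrho_\e)$ be normal states with
$\sup_\e\Tr[\varrho_\e\N^\delta]<\infty$ for some $\delta>0$. Every
sequence $\e\to0$ has a subsequence along which \eqref{eq.wigner} holds
for some Borel probability measure $\mu$ on $\Z_0$.
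\end{thm}

A finite Borel measure on $\Z_0$ is determined by its characteristic
function. Such a family therefore has $\mu$ as its only Wigner measure if
and only if \eqref{eq.wigner} holds without extraction.

Theorem~\ref{th.exist} extends to nonnegative operators with
$\sup_\e\Tr[\varrho_\e(1+\N^\delta)]<\infty$, the limit being a finite
nonnegative measure of mass $\lim\Tr\varrho_\e$. Indeed, extract a
subsequence along which the traces converge. Then take $\mu=0$ if the
limit is zero, and normalize otherwise.

The closed balls of $\Z_1$ are closed in $\Z_0$, and they generate the
Borel $\sigma$-algebra of the separable space $\Z_1$. Hence a Borel
measure on $\Z_0$ carried by $\Z_1$ is the same thing as a Borel measure
on $\Z_1$.

\subsection{States of bounded energy}

We say that a family of normal states has \emph{energy at most $R$} if
$\varrho_\e=\Pi_R\varrho_\e\Pi_R$ for all $\e$. This property is
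preserved by the dynamics, and it implies the hypothesis of
Theorem~\ref{th.exist}. For such states, $\Tr[\varrho_\e T]$ stands for
$\Tr[\varrho_\e\Pi_RT\Pi_R]$, which is at most $\|\Pi_RT\Pi_R\|$ in
modulus.

\begin{prop}\label{pr.static}
Let $(\varrho_\e)$ have energy at most $R$ and the single Wigner measure
$\mu$. Let $X,Y$ be polynomials and let $f\in\Sc$. Then, as $\e\to0$:
\begin{itemize}
\item[(i)] $\Tr[\varrho_\e X]\to\int\sigma_X\,d\mu$;
\item[(ii)] $\mu$ is carried by the ball $\{z\in\Z_1:|z|_1\le2R\}$;
\item[(iii)] $\Tr[\varrho_\e XB(f)Y]\to
\int\sigma_X(z)\,\la f,g(z)\ra\,\sigma_Y(z)\,d\mu(z)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) By \eqref{eq.wigner} and L\'evy's continuity theorem, the spectral
distribution of $\phi(f)$ in the state $\varrho_\e$ converges weakly to
the law of $\re\la f,z\ra$ under $\mu$. Each of its moments is bounded
uniformly in $\e$, because $\phi(f)^k=O(1)$. So the moments converge,
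which is (i) for $X=\phi(f)^k$. Since
$[\phi(f),\phi(f')]=\frac{i\e}2\im\la f,f'\ra$, any word differs from its
symmetrization by $O(\e)$. By the polarization identity, the
symmetrization is a linear combination of powers $\phi(f)^k$, and the
same identity holds for the symbols. This proves (i).

\smallskip
(ii) The definition of $a(f)$ gives
$\|a(f)\Psi\|\le|f|_{-1}\|S^{1/2}\Psi\|$. Hence \eqref{eq.key}, with
$X=a(f)^{k-1}$, yields
\[
\|a(f)^k\Pi_R\|\le2R|f|_{-1}\,\|a(f)^{k-1}\Pi_R\|+C_{k,f}\,\e .
\]
By induction on $k$ and by (i),
\[
\int|\la f,z\ra|^{2k}d\mu(z)
=\lim_{\e\to0}\Tr[\varrho_\e\,a^*(f)^ka(f)^k]\le(2R|f|_{-1})^{2k}.
\]
Letting $k\to\infty$, we find $|\la f,z\ra|\le2R|f|_{-1}$ for
$\mu$-almost every $z$. Apply this to a countable set of $f\in\Sc$ which
is dense in $\Z_0$. For almost every $z$, the inequality then holds for
all $f\in\Z_0$. This means that $z\in\Z_1$ and $|z|_1\le2R$.

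\smallskip
(iii) We approximate $B(f)$ by polynomials. Let $E$ be the Bochner space
of square integrable functions $K$ from $\R^d$ to the compact operators
on $\Z_0$, with $\|K\|_E^2=\int\|K(x)\|^2dx$. To $K\in E$ we attach a
function $b_K$ on $\Z_1$ and a sesquilinear form $q_K$ on $\D$:
\begin{align*}
b_K(z)&=\int\la\Lambda z,K(x)\Lambda z\ra\,z(x)\,dx,\\
q_K(\Psi',\Psi)&=\sum_{n\ge2}\sqrt{\e n}\;\e(n-1)\int
\big\la\Lambda_2\Psi'^{(n-1)},\,K(x)\Lambda_2\Psi^{(n)}(x,\cdot)\big\ra\,dx .
\end{align*}
In the second line, both entries of the scalar product are functions of
$(x_2,\dots,x_n)$, and $K(x)$ acts on $x_2$. These objects are linear in
$K$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq.cs}
|b_K(z)|\le\|K\|_E\,|z|_1^3,\qquad
|q_K(\Psi',\Psi)|\le\|K\|_E\,\|S^{1/2}\Psi'\|\,\|\N^{1/2}S^{1/2}\Psi\| .
\end{equation}
We need two cases.
\begin{itemize}
\item Let $K_f(x)=\overline{f(x)}\,\Lambda^{-1}V_x\Lambda^{-1}$. This
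belongs to $E$ by \eqref{A3}, because the translates of a compact
operator depend on $x$ continuously in norm. Here $q_{K_f}$ is the form
of $B(f)$, and $b_{K_f}(z)=\la f,g(z)\ra$.
\item Let $K(x)=\overline{h(x)}\,|u\ra\la v|$ with $h,u,v\in\Sc$. Then
$q_K$ is the form of the polynomial $a^*(\Lambda u)a(\Lambda v)a(h)$,
whose symbol is $b_K$.
\end{itemize}
Finite sums $K$ of functions of the second kind are dense in $E$. Let
$T_K$ be the polynomial attached to such a sum. By \eqref{eq.cs} and
\eqref{eq.key},
\[
\|\Pi_RX(B(f)-T_K)Y\Pi_R\|
\le\|K_f-K\|_E\,\|S^{1/2}X^*\Pi_R\|\,\|\N^{1/2}S^{1/2}Y\Pi_R\|
\le C\|K_f-K\|_E ,
\]
where $C$ depends neither on $\e$ nor on $K$. By \eqref{eq.cs} and (ii),
we also have $|b_{K_f}-b_K|\le(2R)^3\|K_f-K\|_E$ almost everywhere for
$\mu$. Apply (i) to $XT_KY$, and then let $K\to K_f$ in $E$.
\end{proof}

\subsection{Propagation for states of bounded energy}

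\begin{prop}\label{pr.prop}
Let $(\varrho_\e)$ have energy at most $R$ and the single Wigner measure
$\mu_0$. Then, for all $t\in\R$, the family $(\varrho_\e(t))$ has the
single Wigner measure $\nu_t=(\Phi_t)_*\mu_0$.
\end{prop}

\begin{proof}
By Proposition~\ref{pr.flow}, there is $M\ge2R$, depending only on $R$
and $V$, such that $|\Phi_tz|_1\le M$ for all $t$ whenever $|z|_1\le2R$.
By Proposition~\ref{pr.static}(ii), the ball $\{|z|_1\le M\}$ carries
$\nu_t$ and every Wigner measure of $(\varrho_\e(t))$.

Let $\Pc_k$ be the set of functions $b(z)=\beta(z,\dots,z)$, where
$\beta:\Z_1^k\to\R$ is real-multilinear and
$|\beta(z_1,\dots,z_k)|\le|z_1|_1\cdots|z_k|_1$. We claim that for all
$m\ge0$, $k\ge1$ and $t\in\R$, for every $b\in\Pc_k$, and for every
Wigner measure $\mu$ of $(\varrho_\e(t))$,
\begin{equation}\label{eq.claim}
\Big|\int b\,d(\mu-\nu_t)\Big|\le\omega_{k,m}(t):=
2M^k\,\frac{(3\kappa M^2|t|)^m}{m!}\prod_{l=0}^{m-1}(k+2l).
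\end{equation}
This is clear for $m=0$. Assume it for some $m$, and fix $k,t,b,\mu$. We
take $t\ge0$; negative times are treated in the same way.

\smallskip\noindent\textbf{a)} \emph{Reduction to finitely many
coordinates.} Choose an orthonormal basis of $\Z_1$ made of Schwartz
functions, and let $P_J$ be the orthogonal projection of $\Z_1$ onto the
span of the first $J$ of them. Then $b\circ P_J\in\Pc_k$, and
$b\circ P_J\to b$ pointwise and boundedly on the ball. By dominated
convergence, it is enough to treat $b\circ P_J$. So we may assume that
$\beta$ is a finite sum of products $\prod_{j=1}^k\re\la f_j,z_j\ra$ with
$f_j\in\Sc$.

\smallskip\noindent\textbf{b)} \emph{The two Duhamel formulas.} Put
$f_{j,s}=e^{i(s-t)\Delta}f_j$, and let $X_s$ be the corresponding sum of
words $\phi(f_{1,s})\cdots\phi(f_{k,s})$. The symbol of $X_s$ is
$b_s(z)=\beta_s(z,\dots,z)$, where
\[
\beta_s(z_1,\dots,z_k)=\beta(e^{i(t-s)\Delta}z_1,\dots,e^{i(t-s)\Delta}z_k).
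\]
In particular $b_t=b$. By \eqref{eq.comm} and its adjoint,
\[
\frac i\e[H,\phi(f_{j,s})]+\frac d{ds}\phi(f_{j,s})
=\frac1{2i}\big(B(f_{j,s})-B(f_{j,s})^*\big)\qquad\text{on }\D .
\]
Let $Y_s$ be obtained from $X_s$ by replacing the $j$-th factor of each
word with this right-hand side and summing over $j$. The operator $H$ is
bounded on the range of $\Pi_R$, and $s\mapsto\Pi_RX_s\Pi_R$ is $C^1$ in
norm. We may therefore differentiate under the trace, and Leibniz's rule
gives
\begin{equation}\label{eq.duhq}
\Tr[\varrho_\e(t)X_t]=\Tr[\varrho_\e X_0]
+\int_0^t\Tr[\varrho_\e(s)Y_s]\,ds .
\end{equation}
By \eqref{eq.B}, the integrand is bounded uniformly in $s$ and $\e$.

On the classical side, set
\[
c_s(z)=\sum_{j=1}^k\beta_s(z,\dots,z,-ig(z),z,\dots,z),
\]
with $-ig(z)$ in the $j$-th slot. Equation \eqref{eq.ode} gives
$\frac d{ds}b_s(\Phi_sz)=c_s(\Phi_sz)$, whence
\begin{equation}\label{eq.duhc}
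\int b\,d\nu_t=\int b_0\,d\mu_0+\int_0^t\!\!\int c_s\,d\nu_s\,ds .
\end{equation}
Since $e^{is\Delta}$ is unitary on $\Z_1$, the bound \eqref{eq.tri} shows
that $c_s\in3\kappa k\,\Pc_{k+2}$.

\smallskip\noindent\textbf{c)} \emph{The limit $\e\to0$.} Fix $s$.
Consider any sequence $\e\to0$ along which $(\varrho_\e(s))$ has a single
Wigner measure $\mu'$. Proposition~\ref{pr.static}(iii), its complex
conjugate, and the identity $\im\la f,g(z)\ra=\re\la f,-ig(z)\ra$ give
$\Tr[\varrho_\e(s)Y_s]\to\int c_s\,d\mu'$ along this sequence. By
Theorem~\ref{th.exist}, every sequence has a subsequence of this kind.
The induction hypothesis therefore implies
\[
\limsup_{\e\to0}\Big|\Tr[\varrho_\e(s)Y_s]-\int c_s\,d\nu_s\Big|
\le3\kappa k\,\omega_{k+2,m}(s).
\]
Now subtract \eqref{eq.duhc} from \eqref{eq.duhq}, and let $\e\to0$ along
a sequence which defines $\mu$. By Proposition~\ref{pr.static}(i) at the
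times $0$ and $t$, and by Fatou's lemma,
\[
\Big|\int b\,d(\mu-\nu_t)\Big|\le3\kappa k\int_0^t\omega_{k+2,m}(s)\,ds
=\omega_{k,m+1}(t).
\]
This proves \eqref{eq.claim}.

\smallskip\noindent\textbf{d)} \emph{Conclusion.} If $6\kappa M^2|t|<1$,
the ratio test shows that $\omega_{k,m}(t)\to0$ as $m\to\infty$. Then
$\mu$ and $\nu_t$ give the same integral to $(\re\la\xi,z\ra)^k$ for all
$k$ and all $\xi\in\Z_0$. Both are carried by a ball, so their
characteristic functions coincide and $\mu=\nu_t$. For such $t$, the
family $(\varrho_\e(t))$ again satisfies the hypotheses of the
proposition, with the same $R$ and hence the same $M$. The group property
of the two evolutions extends the result to all times.
\end{proof}

\subsection{General initial states}

\begin{proof}[Proof of Theorem~\ref{th.main}]
Write $\Pi=\Pi_R$ and $Q=1-\Pi$. We have $Q\le L/R$ and $\N\le S$, and
$\N$ commutes with $S$. So \eqref{eq.L} and \eqref{eq.hyp} give, for
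every $r>0$ and with $\|\cdot\|_2$ the Hilbert--Schmidt norm,
\[
\|Q\varrho_\e^{1/2}\|_2
\le\|Q\,\mathbf 1(S\le r)\|+\|\mathbf 1(S>r)\varrho_\e^{1/2}\|_2
\le\Big(\frac{1+2r+2\kappa^2r^3}R\Big)^{1/2}
+\Big(\frac{C_\delta}{r^\delta}\Big)^{1/2}.
\]
Given $\eta\in(0,1)$, choose $r$ and then $R$ so that
$\Tr[Q\varrho_\e]\le\eta^2$ for all $\e$. With
$A=\eta^{1/2}\Pi-\eta^{-1/2}Q$, set
\[
\varrho_\e^R=(1+\eta)\,\Pi\varrho_\e\Pi,\qquad
\varrho_\e^+=(1+\eta^{-1})\,Q\varrho_\e Q,\qquad
\varrho_\e^-=A\varrho_\e A .
\]
These operators are nonnegative. Expanding $A\varrho_\e A$ shows that
\begin{equation}\label{eq.split}
\varrho_\e=\varrho_\e^R+\varrho_\e^+-\varrho_\e^-,\qquad
\Tr\varrho_\e^\pm\le2\eta .
\end{equation}
Since $\Pi$ commutes with $\N$, the moments of $\N^\delta$ in these three
families are bounded uniformly in $\e$. The same is true for
$(\varrho_\e(t))$, because $\N$ is conserved.

Fix $t$, and let $\mu$ be any Wigner measure of $(\varrho_\e(t))$. From a
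sequence defining $\mu$, extract a subsequence along which
$\varrho^R_\e$ and $\varrho_\e^\pm$ have Wigner measures $\mu^R$ and
$\mu^\pm$. Comparing characteristic functions in \eqref{eq.split}, we get
\[
\mu_0=\mu^R+\mu^+-\mu^-,\qquad\mu^\pm(\Z_0)\le2\eta .
\]
The traces $\Tr\varrho_\e^R\ge1-\eta^2$ converge to the mass of $\mu^R$,
so Propositions~\ref{pr.static} and~\ref{pr.prop} apply to
$\varrho_\e^R/\Tr\varrho_\e^R$.

First, $\mu^R$ is carried by $\Z_1$, whence
$\mu_0(\Z_0\setminus\Z_1)\le2\eta$. As $\eta$ is arbitrary, $\mu_0$ is
carried by $\Z_1$.

Second, let $\xi\in\Z_0$ and $F(z)=e^{i\sqrt2\re\la\xi,\Phi_tz\ra}$ for
$z\in\Z_1$. Along the subsequence,
\[
\Tr[\varrho^R_\e(t)W(\xi)]\longrightarrow\int F\,d\mu^R .
\]
Replacing $\varrho_\e^R$ with $\varrho_\e$ changes the left-hand side by
at most $4\eta$. Replacing $\mu^R$ with $\mu_0$ changes the right-hand
side by at most $4\eta$. Hence
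\[
\Big|\int e^{i\sqrt2\re\la\xi,z\ra}\,d\mu(z)-\int F\,d\mu_0\Big|\le8\eta .
\]
Letting $\eta\to0$ gives $\mu=(\Phi_t)_*\mu_0$, which is a Borel
probability measure on $\Z_1$. The family $(\varrho_\e(t))$ has at least
one Wigner measure by Theorem~\ref{th.exist}, so the proof is complete.
\end{proof}

\section{Complements}\label{se.compl}

\subsection{The order of the limits}

The constant in \eqref{eq.key} depends on the polynomial, and we never
need to control its growth with the degree. The limit $\e\to0$ is taken
at each fixed order of the iteration, so only a classical expansion has
to converge. This is why neither a regularization of $V$ nor a dispersive
estimate is required. For the same reason, the proof gives no rate of
convergence.

\subsection{The role of the assumptions}

The compactness assumption \eqref{A3} is used once, in
Proposition~\ref{pr.static}(iii). There it ensures that mass which is
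invisible to the Wigner measure does not contribute to the limit of the
cubic term. No convergence of $\Tr[\varrho_\e\N^k]$ to
$\int|z|_0^{2k}d\mu_0$ is assumed, and the states need not commute with
$\N$. Assumption \eqref{A2} gives the two estimates \eqref{eq.B} and
\eqref{eq.tri} on which the method rests. They may fail for the merely
form bounded interactions considered in \cite{Lia,Rou}, and we make no
claim about those.

\begin{thebibliography}{99}
\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient flows in
metric spaces and in the space of probability measures}, Birkh\"auser,
Basel, 2005.
\bibitem{AmLi} Z.~Ammari, Q.~Liard, On uniqueness of measure-valued
solutions to Liouville's equation of Hamiltonian PDEs, \emph{Discrete
Contin. Dyn. Syst.} 38 (2018), 723--748.
\bibitem{AN1} Z.~Ammari, F.~Nier, Mean field limit for bosons and
infinite dimensional phase-space analysis, \emph{Ann. Henri Poincar\'e} 9
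(2008), 1503--1574.
\bibitem{AN2} Z.~Ammari, F.~Nier, Mean field propagation of Wigner
measures and BBGKY hierarchies for general bosonic states, \emph{J. Math.
Pures Appl.} 95 (2011), 585--626.
\bibitem{AN3} Z.~Ammari, F.~Nier, Mean field propagation of infinite
dimensional Wigner measures with a singular two-body interaction
potential, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 14 (2015),
155--220; arXiv:1111.5918.
\bibitem{BGM} C.~Bardos, F.~Golse, N.~Mauser, Weak coupling limit of the
$N$-particle Schr\"odinger equation, \emph{Methods Appl. Anal.} 7 (2000),
275--293.
\bibitem{CHPS} T.~Chen, C.~Hainzl, N.~Pavlovi\'c, R.~Seiringer,
Unconditional uniqueness for the cubic Gross--Pitaevskii hierarchy via
quantum de Finetti, \emph{Comm. Pure Appl. Math.} 68 (2015), 1845--1884.
\bibitem{ESY} L.~Erd\H os, B.~Schlein, H.-T.~Yau, Derivation of the cubic
non-linear Schr\"odinger equation from quantum dynamics of many-body
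systems, \emph{Invent. Math.} 167 (2007), 515--614.
\bibitem{ErYa} L.~Erd\H os, H.-T.~Yau, Derivation of the nonlinear
Schr\"odinger equation from a many body Coulomb system, \emph{Adv. Theor.
Math. Phys.} 5 (2001), 1169--1205.
\bibitem{FKS} J.~Fr\"ohlich, A.~Knowles, S.~Schwarz, On the mean-field
limit of bosons with Coulomb two-body interaction, \emph{Comm. Math.
Phys.} 288 (2009), 1023--1059.
\bibitem{GiVe} J.~Ginibre, G.~Velo, The classical field limit of
scattering theory for non-relativistic many-boson systems I, \emph{Comm.
Math. Phys.} 66 (1979), 37--76.
\bibitem{Hep} K.~Hepp, The classical limit for quantum mechanical
correlation functions, \emph{Comm. Math. Phys.} 35 (1974), 265--277.
\bibitem{KnPi} A.~Knowles, P.~Pickl, Mean-field dynamics: singular
potentials and rate of convergence, \emph{Comm. Math. Phys.} 298 (2010),
101--138.
\bibitem{Lia} Q.~Liard, On the mean-field approximation of many-boson
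dynamics, \emph{J. Funct. Anal.} 273 (2017), 1397--1442.
\bibitem{Rou} C.~Rouffort, On the general principle of the mean-field
approximation for many-boson dynamics, arXiv:1809.01450.
\bibitem{Spo} H.~Spohn, Kinetic equations from Hamiltonian dynamics:
Markovian limits, \emph{Rev. Modern Phys.} 52 (1980), 569--615.
\end{thebibliography}
\end{document}
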